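\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CC{{\mathscr C}}
\newcommand\CDD{{\mathscr D}}
\newcommand\CS{{\mathscr S}}
\newcommand\CI{{\mathcal I}}
\newcommand\CJ{{\mathcal J}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\Cat{\operatorname{Cat}}
\newcommand{\etalchar}[1]{$^{#1}$}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

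\begin{document}

\title{Restrictions of arrangements of ideal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal $\CI$ in the set of positive roots of a root system determines a free subarrangement $\CA_\CI$ of the Weyl arrangement. R\"ohrle proved that $\CA_\CI$ is inductively free apart from $6178$ undecided cases in type $E_8$, which Cuntz, R\"ohrle and Schauenburg then settled. Both papers depend on the classification and on computer calculations, and both ask for a uniform proof.

We prove a stronger theorem by a uniform argument without computation. For any set $\Gamma$ of maximal roots of the complement of $\CI$, the restriction of $\CA_\CI$ to $\Gamma^\perp$ is inductively free, and its exponents are those of $\CA_\CI$ with the heights of the roots in $\Gamma$ removed. This class contains all $\CA_\CI$, all restrictions of Weyl arrangements, and arrangements of neither kind.

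We then show that every $\CA_\CI$ of classical type is ind-flag-accurate. Together with a calculation of M\"ucksch, R\"ohrle and Tran for the exceptional types, this proves their conjecture that all $\CA_\CI$ are flag-accurate. We also prove their conjecture that extended Catalan arrangements are flag-accurate, and we show that MAT-free arrangements need not be.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weyl arrangements are the model examples of free arrangements. They remain free when one passes to the subarrangement given by an ideal of the root poset, and also when one restricts to an intersection of hyperplanes. In both situations the result is even inductively free, but the known proofs need the classification of root systems and a computer. In this paper we combine the two operations. The resulting class of arrangements is large enough for inductive freeness to be proved by an induction that never leaves it.

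\subsection{Ideals and their arrangements}
Let $\Phi$ be a reduced crystallographic root system of rank $n$, not necessarily irreducible, spanning a Euclidean space $V$. For $\alpha\in\Phi$ and $x\in V$ we write $\alpha(x)$ for the inner product, and $H_\alpha:=\alpha^\perp$. The \emph{Weyl arrangement} is $\CA(\Phi):=\{H_\alpha\mid\alpha\in\Phi\}$. A positive system $\Phi^+$ comes with the height function $\hgt$ and the usual partial order $\preceq$.

As in \cite{ST06} and \cite{Roe17}, an \emph{ideal} is a subset $\CI\subseteq\Phi^+$ which is closed upwards under $\preceq$. We put $\CI^c:=\Phi^+\setminus\CI$ and call
\[
\CA_\CI:=\{H_\alpha\mid\alpha\in\CI^c\}
\]
an \emph{arrangement of ideal type}. Let $\lambda_j$ be the number of roots of height $j$ in $\CI^c$. Then $\lambda_1\ge\lambda_2\ge\cdots$, by \cite[Prop.\ 3.1]{ST06}. We write $\exp\CI$ for the multiset of $n$ non-negative integers which has exactly $\lambda_j$ entries $\ge j$ for each $j\ge1$. Its non-zero entries are the \emph{ideal exponents} of $\CI$.

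The next theorem was conjectured by Sommers and Tymoczko, who proved it for the classical types and $G_2$. Abe, Barakat, Cuntz, Hoge and Terao found a uniform proof.

\begin{theorem}[{\cite[Thm.\ 11.1]{ST06}, \cite[Thm.\ 1.1]{ABCHT}}]
\label{thm:free}
Each $\CA_\CI$ is free, and $\exp\CA_\CI=\exp\CI$.
\end{theorem}

Barakat and Cuntz \cite{BC12} showed that $\CA(\Phi)$ is \emph{inductively free}, see Definition \ref{def:if}. R\"ohrle \cite[Thm.\ 1.15]{Roe17} extended this to all $\CA_\CI$ except for $6178$ ideals in type $E_8$, and Cuntz, R\"ohrle and Schauenburg \cite[Thm.\ 1.4]{CRS19} removed the exceptions. All three papers use a computer for exceptional types. The problem of finding a uniform proof, even for $\CA(E_8)$ alone, is posed in \cite[Rem.\ 1.17(iv)]{Roe17} and \cite[Rem.\ 1.5(d)]{CRS19}. The obstacle is named in \cite[Rem.\ 2.3]{CRS19}: inductive freeness involves iterated restrictions, and no substitute for arrangements of ideal type was available inside those.

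\subsection{Restrictions of arrangements of ideal type}
The following definition provides such a substitute.

\begin{defn}
A \emph{marked ideal} is a pair $(\CI,\Gamma)$, where $\CI$ is an ideal in some positive system of $\Phi$ and $\Gamma$ is a set, possibly empty, of maximal elements of $\CI^c$. The positive system is regarded as part of the data. We put
\[
X_\Gamma:=\bigcap_{\gamma\in\Gamma}H_\gamma
\]
and write $\CA_\CI^\Gamma$ for the restriction of $\CA_\CI$ to $X_\Gamma$.
\end{defn}

Here is our main result. Its case $\Gamma=\varnothing$ is the theorem of \cite{Roe17} and \cite{CRS19}.

\begin{theorem}
\label{thm:main}
For every marked ideal $(\CI,\Gamma)$, the arrangement $\CA_\CI^\Gamma$ is inductively free. Its exponents are obtained from $\exp\CI$ by removing one entry $\hgt(\gamma)$ for each $\gamma\in\Gamma$.
\end{theorem}

Freeness and the exponents follow quickly from Theorem \ref{thm:free}. The main point is that the class is closed under a suitable deletion and restriction, provided we allow the positive system to change.

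\begin{theorem}
\label{thm:triple}
Let $(\CI,\Gamma)$ be a marked ideal with $\CA_\CI^\Gamma$ non-empty. Then there are a root $\delta\notin\Gamma$ and a marked ideal $(\CJ,\Gamma\cup\{\delta\})$, possibly for another positive system, such that $\CA_\CJ^\Gamma=\CA_\CI^\Gamma$. The triple of this arrangement with respect to the hyperplane $X_\Gamma\cap H_\delta$ is
\[
\bigl(\CA_\CJ^\Gamma,\ \CA_{\CJ\cup\{\delta\}}^\Gamma,\ \CA_\CJ^{\Gamma\cup\{\delta\}}\bigr).
\]
\end{theorem}

To find $\delta$, we describe $\CA_\CI$ by the inequalities $|\alpha(x)|\le1$ for a point $x$ of the affine space $\{\gamma=1\text{ for all }\gamma\in\Gamma\}$. We then move $x$ radially away from the point of this space nearest to the origin. Along the way the arrangement in $V$ may both gain and lose hyperplanes, but its restriction to $X_\Gamma$ only loses them. The first one lost is $X_\Gamma\cap H_\delta$.

\begin{corollary}
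\label{cor:hered}
Every restriction of $\CA(\Phi)$ is of the form $\CA_\CI^\Gamma$. In particular, it is inductively free, with exponents given by Theorem \ref{thm:main}.
\end{corollary}

\begin{remarks}
(i). The proofs of Theorems \ref{thm:main} and \ref{thm:triple} and of Corollary \ref{cor:hered} involve no case analysis and no computation. They are independent of \cite{BC12}, \cite{Roe17} and \cite{CRS19}.

(ii). Freeness of the restrictions of $\CA(\Phi)$ is due to Orlik and Terao \cite{OT93}, and Douglass \cite{Dou99} proved it uniformly. Their inductive freeness was obtained with a computer in \cite{BC12}. If $\Gamma$ consists of roots of the largest height in $\CI^c$, then the freeness and the exponents of $\CA_\CI^\Gamma$ are in \cite[\S 2]{MR21}, and our Lemma \ref{lem:cube} follows the argument given there.

(iii). The class in Theorem \ref{thm:main} is strictly larger than the union of the two known families, see Example \ref{ex:e8}. Some hypothesis on $\Gamma$ is needed, because restrictions of $\CA_\CI$ are not free in general \cite{AMR18}; see Example \ref{ex:d4}.
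\end{remarks}

\subsection{Flags of restrictions}
Let $\CA$ be a free arrangement with exponents $e_1\le\dots\le e_\ell$. We call a flat $X$ of $\CA$ \emph{initial} if $\CA^X$ is free with exponents $e_1,\dots,e_{\dim X}$.

\begin{defn}[{\cite[Def.\ 1.1]{MR21}, \cite[Def.\ 1.1]{MRT24}}]
The arrangement $\CA$ is \emph{accurate} if it has an initial flat of every rank up to the rank of $\CA$. It is \emph{flag-accurate} if its intersection lattice has a maximal chain of initial flats. It is \emph{ind-flag-accurate} if this chain can be chosen so that $\CA^X$ is inductively free for each of its members $X$.
\end{defn}

M\"ucksch and R\"ohrle \cite{MR21} proved that all $\CA_\CI$ are accurate. Theorem \ref{thm:main} strengthens this as follows.

\begin{corollary}
\label{cor:accurate}
For $0\le q\le\lambda_1$, the arrangement $\CA_\CI$ has an initial flat of rank $q$ whose restriction is inductively free.
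\end{corollary}

M\"ucksch, R\"ohrle and Tran conjectured that all $\CA_\CI$ are flag-accurate, and even ind-flag-accurate \cite[Conjs.\ 1.10, 1.11]{MRT24}. They verified the first conjecture up to rank $8$ and the second up to rank $6$. By applying Theorem \ref{thm:main} in auxiliary root systems of larger rank, we settle the infinite families.

\begin{theorem}
\label{thm:classical}
If $\Phi$ is of type $A_n$, $B_n$, $C_n$ or $D_n$, then each $\CA_\CI$ is ind-flag-accurate.
\end{theorem}

Both properties are compatible with products \cite[Rem.\ 1.3(v)]{MRT24}. So Theorem \ref{thm:classical} and the verifications just quoted prove the first conjecture.

\begin{corollary}
\label{cor:flag}
Each $\CA_\CI$ is flag-accurate. It is ind-flag-accurate if $\Phi$ has no component of type $E_7$ or $E_8$.
\end{corollary}

Now let $\Phi$ be irreducible with Coxeter number $h$, and let $k\ge1$. In $V\oplus\BBR$, with last coordinate $z$, let $H_\alpha^j$ be the hyperplane $\alpha=jz$. The cone over the \emph{extended Catalan arrangement} is
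\[
\Cat^k:=\{\ker z\}\cup\{H_\alpha^j\mid\alpha\in\Phi,\ j\in\BBZ,\ |j|\le k\}.
\]
The last assertion of the next theorem is \cite[Conj.\ 1.15]{MRT24}. It was known in types $A$, $B$ and $C$ \cite[Thm.\ 1.14]{MRT24}.

\begin{theorem}
\label{thm:catalan}
Let $\Gamma$ be a subset of a base of $\Phi$. The restriction of $\Cat^k$ to $Y_\Gamma:=\bigcap_{\gamma\in\Gamma}H_\gamma^{-k}$ is free. Its exponents are $1$ and the numbers $kh+e$, where $e$ runs through $\exp\CA(\Phi)^{X_\Gamma}$. Moreover, $\Cat^k$ is flag-accurate.
\end{theorem}

\begin{remark}
We do not prove ind-flag-accuracy in types $E_7$ and $E_8$: the flats in Corollary \ref{cor:accurate} need not be nested. Two natural routes to a uniform proof fail. First, the arrangements $\CA_\CI^\Gamma$ are not all accurate (Example \ref{ex:e8}). Secondly, each $\CA_\CI$ is \emph{MAT-free} in the sense of \cite{CM20}, that is, built from the empty arrangement by the multiple addition theorem of \cite{ABCHT}, but MAT-free arrangements are not all flag-accurate (Example \ref{ex:mat}). The latter answers \cite[Problems 1.12, 1.13]{MRT24} in the negative.
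\end{remark}

Section \ref{sec:prelim} collects the facts we need on free arrangements and on antichains of roots. Theorems \ref{thm:main} and \ref{thm:triple} and Corollaries \ref{cor:hered} and \ref{cor:accurate} are proved in Section \ref{sec:main}. Sections \ref{sec:classical} and \ref{sec:catalan} contain the proofs of Theorems \ref{thm:classical} and \ref{thm:catalan}. Our standard references are \cite{OT92} for arrangements and \cite{Bou68} for root systems.

\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{Hyperplane arrangements}
An \emph{arrangement} $\CA$ is a finite set of linear hyperplanes in a real vector space of dimension $\ell$. The empty one is denoted by $\varnothing_\ell$. A \emph{flat} is an intersection of members of $\CA$, and its \emph{rank} is its codimension. For a flat $X$, the \emph{localization} and the \emph{restriction} are
\[
\CA_X:=\{H\in\CA\mid X\subseteq H\},\qquad \CA^X:=\{H\cap X\mid H\in\CA\setminus\CA_X\}.
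\]
The \emph{triple} of $\CA$ with respect to $H\in\CA$ is $(\CA,\CA',\CA''):=(\CA,\CA\setminus\{H\},\CA^H)$.

\subsection{Free and inductively free arrangements}
The arrangement $\CA$ is \emph{free} if the polynomial vector fields tangent to all its hyperplanes form a free module over the polynomial ring. The degrees of a homogeneous basis then form the multiset $\exp\CA$ of \emph{exponents}. Their sum is $|\CA|$, and the characteristic polynomial of $\CA$ is $\chi(\CA,t)=\prod_{e\in\exp\CA}(t-e)$. Unions and inclusions of exponents are understood with multiplicities. We need two parts of Terao's addition-deletion theorem.

\begin{theorem}[{\cite{Ter80}, \cite[Thm.\ 4.46, Cor.\ 4.47, Thm.\ 4.51]{OT92}}]
\label{thm:terao}
Let $(\CA,\CA',\CA'')$ be a triple and put $e:=|\CA|-|\CA''|$.
\begin{itemize}
\item[(i)] If $\CA$ and $\CA'$ are free, then $\CA''$ is free, $\exp\CA=\exp\CA''\cup\{e\}$, and $\exp\CA'=\exp\CA''\cup\{e-1\}$.
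\item[(ii)] If $\CA'$ and $\CA''$ are free and $\exp\CA''\subseteq\exp\CA'$, then $\CA$ is free.
\end{itemize}
\end{theorem}

\begin{defn}[{\cite[Def.\ 4.53]{OT92}}]
\label{def:if}
Empty arrangements are \emph{inductively free}. A non-empty arrangement $\CA$ is \emph{inductively free} if it has a triple in which $\CA'$ and $\CA''$ are inductively free and $\exp\CA''\subseteq\exp\CA'$.
\end{defn}

\begin{lemma}
\label{lem:cube}
Let $X$ be a flat of $\CA$ such that the hyperplanes in $\CC:=\CA_X$ are linearly independent. Suppose there are integers $c_H$, for $H\in\CC$, such that for every $\CDD\subseteq\CC$ the arrangement $\CA\setminus\CDD$ is free and
\[
\chi(\CA\setminus\CDD,t)=\chi(\CA,t)\prod_{H\in\CDD}\frac{t-c_H+1}{t-c_H}.
\]
Then $\CA^X$ is free and $\exp\CA=\exp\CA^X\cup\{c_H\mid H\in\CC\}$.
\end{lemma}

\begin{proof}
We use induction on $|\CC|$, the case $\CC=\varnothing$ being trivial. Fix $H\in\CC$ and let $Y$ be the intersection of the other members of $\CC$. The inductive hypothesis applies to $Y$ as a flat of $\CA$ and as a flat of $\CA\setminus\{H\}$. So $\CA^Y$ and $(\CA\setminus\{H\})^Y$ are free, and the characteristic polynomial of the latter is $(t-c_H+1)/(t-c_H)$ times that of the former. Since $\CA_X=\CC$, we have $(\CA\setminus\{H\})^Y=\CA^Y\setminus\{X\}$. Theorem \ref{thm:terao}(i) now shows that $\CA^X$ is free and that $\exp\CA^Y=\exp\CA^X\cup\{c_H\}$.
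\end{proof}

\subsection{Parabolic subsystems and antichains}
A \emph{parabolic subsystem} is the intersection of $\Phi$ with a subspace of $V$. It is a root system, and each of its bases extends to a base of $\Phi$ \cite[Ch.\ VI \S 1.7]{Bou68}. For $\Gamma\subseteq\Phi$ we write $\Phi_\Gamma:=\Phi\cap\BBR\Gamma$.

The following is due to Sommers \cite[Thm.\ 1]{Som05}; see also Panyushev \cite{Pan04}. We include a proof to make clear that no case analysis is involved.

\begin{lemma}
\label{lem:antichain}
An antichain $\Gamma$ in $\Phi^+$ is a base of $\Phi_\Gamma$.
\end{lemma}

\begin{proof}
The difference of two incomparable roots is not a root. So distinct members of $\Gamma$ have non-positive inner product. As they lie in an open half-space, they are linearly independent. They also form an antichain in the positive system $\Phi_\Gamma\cap\Phi^+$ of $\Phi_\Gamma$. We may therefore assume $|\Gamma|=n\ge1$, and must show that $\Gamma$ consists of the simple roots.

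Let $\CI$ be the ideal such that $\Gamma$ is the set of maximal elements of $\CI^c$. Let $g_j$ be the number of roots of height $j$ in $\Gamma$. Adding these $g_j$ roots to $\CI$ gives an ideal, so $\lambda_j-g_j\ge\lambda_{j+1}$. Summing over $j$ gives $n\le\lambda_1$, so all these inequalities are equalities. Thus $g_1=n-\lambda_2$. This is positive, because the roots of height $2$ correspond to the edges of the Coxeter graph, which is a forest. So $\Gamma$ contains a simple root. The other members of $\Gamma$ do not involve that simple root, and we conclude by induction on $n$.
\end{proof}

We also need Shi's description of ideals by dominant regions.

\begin{theorem}[{\cite{Shi97}, see also \cite[\S\S 4, 5]{Som05}}]
\label{thm:shi}
For each ideal $\CI\subseteq\Phi^+$ there is an $x\in V$ with $\alpha(x)>1$ for $\alpha\in\CI$ and $0<\alpha(x)<1$ for $\alpha\in\CI^c$.
\end{theorem}

\section{Restrictions of Arrangements of Ideal Type}
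\label{sec:main}

\subsection{Freeness and exponents}

\begin{proposition}
\label{prop:free}
Let $(\CI,\Gamma)$ be a marked ideal.
\begin{itemize}
\item[(i)] The localization of $\CA_\CI$ at $X_\Gamma$ is $\{H_\gamma\mid\gamma\in\Gamma\}$.
\item[(ii)] $\CA_\CI^\Gamma$ is free and $\exp\CI=\exp\CA_\CI^\Gamma\cup\{\hgt(\gamma)\mid\gamma\in\Gamma\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i). Suppose $\alpha\in\CI^c$ vanishes on $X_\Gamma$. By Lemma \ref{lem:antichain}, $\alpha$ is a non-negative integral combination of $\Gamma$. So $\gamma\preceq\alpha$ for some $\gamma\in\Gamma$, and $\alpha=\gamma$ by maximality.

(ii). For every $\Delta\subseteq\Gamma$ the set $\CI\cup\Delta$ is an ideal, so $\CA_{\CI\cup\Delta}$ is free by Theorem \ref{thm:free}. Adding one root of height $j$ to an ideal lowers $\lambda_j$ by one, and hence replaces one exponent $j$ by $j-1$. By (i) and Lemma \ref{lem:antichain}, we may apply Lemma \ref{lem:cube} with $c_{H_\gamma}=\hgt(\gamma)$.
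\end{proof}

\subsection{Marked ideals and points}
For $x\in V$ put
\[
\CA[x]:=\{H_\alpha\mid\alpha\in\Phi,\ |\alpha(x)|\le1\}
\]
and
\[
\CI(x):=\{\alpha\in\Phi\mid\alpha(x)>1\},\qquad\Gamma(x):=\{\alpha\in\Phi\mid\alpha(x)=1\}.
\]
We call $x$ \emph{regular} if no root vanishes at $x$. In that case $\Phi^+(x):=\{\alpha\in\Phi\mid\alpha(x)>0\}$ is a positive system, and $\alpha\mapsto\alpha(x)$ is strictly increasing for its partial order. So $(\CI(x),\Gamma(x))$ is a marked ideal for $\Phi^+(x)$, and $\CA_{\CI(x)}=\CA[x]$. We say that $x$ \emph{represents} this marked ideal.

\begin{lemma}
\label{lem:represent}
Every marked ideal is represented by a regular point.
\end{lemma}

\begin{proof}
For $\Gamma=\varnothing$ this is Theorem \ref{thm:shi}. Otherwise fix $\gamma\in\Gamma$. By induction on $|\Gamma|$, there are points $x_1$ and $x_2$ representing $(\CI,\Gamma\setminus\{\gamma\})$ and $(\CI\cup\{\gamma\},\Gamma\setminus\{\gamma\})$. Then $\gamma(x_1)<1<\gamma(x_2)$, and the point of the segment $[x_1,x_2]$ at which $\gamma=1$ represents $(\CI,\Gamma)$.
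\end{proof}

In the next two lemmas, $\Gamma$ is a base of a parabolic subsystem $\Phi_\Gamma$. Let $\rho_\Gamma$ be half the sum of the positive coroots of $\Phi_\Gamma$. It is a non-negative linear combination of $\Gamma$, and $\gamma(\rho_\Gamma)=1$ for all $\gamma\in\Gamma$ \cite[Ch.\ VI \S 1.10]{Bou68}. Hence
\[
\{x\in V\mid\gamma(x)=1\text{ for all }\gamma\in\Gamma\}=\rho_\Gamma+X_\Gamma .
\]
For every $x$ in this affine space, $X_\Gamma$ is a flat of $\CA[x]$.

\begin{lemma}
\label{lem:descent}
If $\alpha\in\Phi\setminus\Gamma$ and $\alpha(\rho_\Gamma)>0$, then $\alpha-\gamma\in\Phi$ for some $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The root $\alpha$ has positive inner product with some $\gamma\in\Gamma$, and $\alpha\ne\gamma$.
\end{proof}

Our induction rests on the following monotonicity.

\begin{lemma}
\label{lem:monotone}
Let $X=X_\Gamma$, $y\in X$ and $0\le t\le1$. Then $\CA[\rho_\Gamma+y]^X\subseteq\CA[\rho_\Gamma+ty]^X$.
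\end{lemma}

\begin{proof}
Let $\alpha\in\Phi\setminus\Phi_\Gamma$ with $|\alpha(\rho_\Gamma+y)|\le1$. Put
\[
P:=\{\beta(\rho_\Gamma)\mid\beta\in\Phi,\ \beta|_X=\alpha|_X\},\qquad U:=\bigcup_{c\in P}[c-1,c+1].
\]
Apply Lemma \ref{lem:descent} to $\beta$ or to $-\beta$. It shows that $c-1\in P$ for each positive $c\in P$, and that $c+1\in P$ for each negative $c\in P$. So every element of $P$ is joined to one in $[-1,1]$ by steps of length one inside $P$. Therefore $U$ is an interval containing $0$.

By assumption $-\alpha(y)\in U$, and so $-t\alpha(y)\in U$. This means that some root $\beta$ with $\beta|_X=\alpha|_X$ satisfies $|\beta(\rho_\Gamma+ty)|\le1$. Thus $H_\alpha\cap X=H_\beta\cap X$ belongs to $\CA[\rho_\Gamma+ty]^X$.
\end{proof}

\subsection{Inductive freeness}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
By Lemma \ref{lem:antichain}, $\Gamma$ is a base of $\Phi_\Gamma$. Write $X=X_\Gamma$ and $\rho=\rho_\Gamma$. By Lemma \ref{lem:represent}, $(\CI,\Gamma)$ is represented by a regular point $x=\rho+y$ with $y\in X$. Consider the finitely many affine hyperplanes
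\[
E_{\alpha,c}:=\{v\in X\mid\alpha(\rho+v)=c\}\qquad(\alpha\in\Phi\setminus\Phi_\Gamma,\ c\in\{0,1\})
\]
of $X$. None of them contains $y$, so a small perturbation of $y$ in $X$ does not change the marked ideal. The intersection of two non-parallel ones has dimension $\dim X-2$, and so spans a proper linear subspace of $X$. Moving $y$ off finitely many proper subspaces, we may thus assume:
\begin{itemize}
\item[(a)] $\alpha(y)\ne0$ for all $\alpha\in\Phi\setminus\Phi_\Gamma$;
\item[(b)] no point $ty$ with $t>0$ lies on two non-parallel hyperplanes $E_{\alpha,c}$.
\end{itemize}

For $t\ge0$ put $\CB_t:=\CA[\rho+ty]^X$, so that $\CB_1=\CA_\CI^\Gamma$. By Lemma \ref{lem:monotone}, $\CB_t$ decreases as $t$ grows. For $K\in\CB_1$, the set of $t\ge0$ with $K\in\CB_t$ is closed, and it is bounded by (a). So it is an interval $[0,t_K]$ with $t_K\ge1$. Choose $K\in\CB_1$ with $t_K$ minimal and put $\tilde x:=\rho+t_Ky$. Then
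\begin{equation}
\label{eq:same}
\CA[\tilde x]^X=\CA_\CI^\Gamma .
\end{equation}

We claim that $\tilde x$ is regular and that $\Gamma(\tilde x)$ consists of $\Gamma$ and one further root. Let $R:=\{\alpha\in\Phi\mid H_\alpha\cap X=K\}$. Since $K$ lies in $\CB_{t_K}$ but in no $\CB_t$ with $t>t_K$, we have
\[
\min_{\alpha\in R}|\alpha(\tilde x)|=1 .
\]
So no root in $R$ vanishes at $\tilde x$, and $\delta(\tilde x)=1$ for some $\delta\in R$. For $\alpha\in\Phi_\Gamma$ we have $\alpha(\tilde x)=\alpha(x)$, which is non-zero and equals $1$ exactly when $\alpha\in\Gamma$. For any root $\alpha$ outside $R\cup\Phi_\Gamma$, the hyperplanes $E_{\alpha,c}$ are not parallel to $E_{\delta,1}$, so $\alpha(\tilde x)\notin\{0,1\}$ by (b). Hence $\tilde x$ is regular and
\[
\Gamma\cup\{\delta\}\subseteq\Gamma(\tilde x)\subseteq\Gamma\cup R .
\]
The antichain $\Gamma(\tilde x)$ is linearly independent, and its members vanish on the subspace $K$ of codimension $|\Gamma|+1$ in $V$. So $\Gamma(\tilde x)=\Gamma\cup\{\delta\}$, as claimed.

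Put $\CJ:=\CI(\tilde x)$. Then $(\CJ,\Gamma\cup\{\delta\})$ is a marked ideal for $\Phi^+(\tilde x)$, and $\CA_\CJ^\Gamma=\CA_\CI^\Gamma$ by \eqref{eq:same}. The restriction of this arrangement to $K=X_{\Gamma\cup\{\delta\}}$ is $\CA_\CJ^{\Gamma\cup\{\delta\}}$. By Proposition \ref{prop:free}(i), $H_\delta$ is the only member of $\CA_\CJ$ which meets $X$ in $K$. So deleting $K$ leaves $\CA_{\CJ\cup\{\delta\}}^\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The exponents are given by Proposition \ref{prop:free}(ii). We prove inductive freeness by induction on $|\CA_\CI^\Gamma|$, for all marked ideals at once. We may assume that $\CA:=\CA_\CI^\Gamma$ is non-empty. Let $(\CA,\CA',\CA'')$ be the triple from Theorem \ref{thm:triple}. Both $\CA'$ and $\CA''$ come from marked ideals and have fewer hyperplanes than $\CA$, so they are inductively free. As $\CA$ is free by Proposition \ref{prop:free}(ii), Theorem \ref{thm:terao}(i) gives $\exp\CA''\subseteq\exp\CA'$. Hence $\CA$ is inductively free.
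\end{proof}

\begin{remark}
The affine spaces $\rho_\Gamma+X_\Gamma$ are among the residual subspaces of Heckman and Opdam \cite{HO97}. Bounding restricted roots by their $\rho_\Gamma$-weights, as in Lemma \ref{lem:monotone}, resembles the construction of good grading polytopes by Brundan and Goodwin \cite{BG07}.
\end{remark}

\subsection{Consequences and examples}

\begin{proof}[Proof of Corollary \ref{cor:hered}]
Let $X$ be a flat of $\CA(\Phi)$ and let $\Gamma$ be a base of $\Phi\cap X^\perp$, so that $X=X_\Gamma$. Choose
\begin{equation}
\label{eq:central}
x=\rho_\Gamma+y,\quad\text{where } y\in X\text{ and } 0<|\alpha(y)|<\tfrac12\text{ for all }\alpha\in\Phi\setminus\Phi_\Gamma .
\end{equation}
Every root takes a value in $\frac12\BBZ$ at $\rho_\Gamma$, so $\alpha(x)\notin\BBZ$ for $\alpha\notin\Phi_\Gamma$. For $\alpha\in\Phi_\Gamma$, the value $\alpha(x)$ is the height of $\alpha$ with respect to $\Gamma$. Hence $x$ is regular and $\Gamma(x)=\Gamma$.

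If $\alpha\in\CI(x)$, then $\alpha\notin\Gamma$ and $\alpha(\rho_\Gamma)>0$. By Lemma \ref{lem:descent}, there is a root $\alpha-\gamma$ with the same restriction to $X$ as $\alpha$, and its value at $x$ is $\alpha(x)-1>0$. Repeating this, we reach a root with value in $(0,1]$. So $\CA(\Phi)^X=\CA[x]^X=\CA_{\CI(x)}^\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:accurate}]
Let $e_1\le\dots\le e_n$ be the entries of $\exp\CI$, and choose $j\ge1$ with $\lambda_{j+1}\le q\le\lambda_j$. By \cite[Thm.\ 3.11]{MR21}, applied to the partition of $\CI^c$ by height, there is a set $\Gamma$ of $q$ roots of height $j$ in $\CI^c$ such that $X_\Gamma$ is initial for $\CA_\CI$. Let $\CJ$ consist of $\CI$ and all roots of height greater than $j$. Then $(\CJ,\Gamma)$ is a marked ideal, and $\exp\CJ$ has the entries $\min\{e_i,j\}$. By Theorem \ref{thm:main}, $\CA_\CJ^\Gamma$ is inductively free with exponents $e_1,\dots,e_{n-q}$. It is contained in $(\CA_\CI)^{X_\Gamma}$ and has the same cardinality, so the two are equal.
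\end{proof}

\begin{example}
\label{ex:d4}
Let $\Phi$ be of type $D_4$ and let $\CI^c$ consist of the roots of height at most $3$. Restrict $\CA_\CI$ to the hyperplane of the simple root at the branch node, which is not maximal in $\CI^c$. The restriction is defined by $x_1x_2x_3(x_1+x_2)(x_1+x_3)(x_2+x_3)$. Its characteristic polynomial is $(t-1)(t^2-5t+7)$, so it is not free.
\end{example}

\begin{example}
\label{ex:e8}
Let $\Phi$ be of type $E_8$ and let $\CI^c$ be the union of the positive roots of the standard subsystems of types $E_7$ and $D_7$. Then $\exp\CI=\{1,6,7,9,11,11,13,17\}$. Let $\Gamma$ consist of the highest root of $E_7$, which has height $17$. In the coordinates of \cite[Planche VII]{Bou68}, the arrangement $\CA:=\CA_\CI^\Gamma$ consists of the $42$ hyperplanes $x_i=\pm x_j$ for $1\le i<j\le7$, and the $16$ hyperplanes $\pm x_1\pm\dots\pm x_6=0$ with an odd number of minus signs. By Theorem \ref{thm:main}, it is inductively free with exponents $\{1,6,7,9,11,11,13\}$.

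Each flat of rank $2$ lies on at most three hyperplanes of $\CA$. So $|\CA|-|\CA^H|-1$ is the number of such flats in $H$ that lie on three. This number is $10$ for $x_i=\pm x_7$, it is $14$ for $x_i=\pm x_j$ with $i<j\le6$, and it is $15$ for the remaining hyperplanes. Thus $|\CA|-|\CA^H|$ is never $13$, and $\CA$ is not accurate. Arrangements of ideal type and restrictions of Coxeter arrangements are accurate \cite{MR21}, so $\CA$ is isomorphic to none of them.
\end{example}

\section{Flag-accurate $\CA_\CI$ for $\Phi$ of classical type}
\label{sec:classical}

Arrangements of ideal type in type $A$ correspond to unit interval graphs. We work with a signed version of interval graphs and allow arbitrary lengths.

\subsection{Interval systems}
Let $x_1,\dots,x_m$ be the coordinates on $\BBR^m$. Put $x_0:=0$ and $x_{-i}:=-x_i$. The indices $u,v,w$ run through $\{0,\pm1,\dots,\pm m\}$. For $u\ne\pm v$, let $H_{uv}$ be the hyperplane $x_u=x_v$. There are $m^2$ such hyperplanes.

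\begin{defn}
An \emph{interval system} of size $m$ is a family $b=(b_u)$ of real numbers, with non-zero and pairwise distinct absolute values, such that
\begin{equation}
\label{eq:system}
b_u+b_{-u}>0\quad\text{and}\quad\max\{b_u,b_{-u}\}+b_0>0\qquad\text{for all }u\ne0 .
\end{equation}
Its \emph{right endpoints} are the $b_u$, and its \emph{left endpoints} are the $a_u:=-b_{-u}$. We define
\[
\CB(b):=\{H_{uv}\mid u\ne\pm v,\ a_u<b_v,\ a_v<b_u\}.
\]
\end{defn}

For $u\ne0$ we have an interval $J_u:=[a_u,b_u]$, and $J_{-u}=-J_u$. If $u,v\ne0$, then $H_{uv}\in\CB(b)$ exactly when $J_u$ meets $J_v$. The number $b_0$ is allowed to be negative.

Both \eqref{eq:system} and $\CB(b)$ depend only on the signs of the sums $b_u+b_w$ with $u\ne w$. The hyperplane $H_{uv}$ is missing from $\CB(b)$ if and only if one of $b_u+b_{-v}$ and $b_{-u}+b_v$ is negative. By \eqref{eq:system}, they are not both negative, and no $b_u+b_{-u}$ with $u \ne 0$ is negative. Therefore
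\begin{equation}
\label{eq:count}
|\CB(b)|=m^2-\nu(b),
\end{equation}
where $\nu(b)$ is the number of two-element sets $\{u,w\}$ with $b_u+b_w<0$.

We realize the classical root systems as in \cite[Planches I--IV]{Bou68}, with standard basis vectors $\varepsilon_i$.

\begin{lemma}
\label{lem:idealinterval}
Each $\CA_\CI$ of type $B_m$, $C_m$ or $D_m$ is of the form $\CB(b)$. So is $\CA_\CI\times\varnothing_1$ in type $A_{m-1}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:shi}, $\CA_\CI=\CA[p]$ for all $p=(p_1,\dots,p_m)$ in a non-empty open set. Take $p$ generic and put $b_{\pm i}:=\frac12\pm p_i$. Then $x_i=\pm x_j$ belongs to $\CB(b)$ if and only if $|p_i\mp p_j|<1$, and $x_i=0$ belongs to it if and only if $|p_i|<b_0+\frac12$. Take $b_0=\frac12$ in type $B_m$, a small $b_0>0$ in type $C_m$, and $b_0=-\frac12$ in type $D_m$. In type $A_{m-1}$, first add a large constant to all $p_i$ and then take $b_0=\frac12$.
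\end{proof}

\begin{lemma}
\label{lem:intervalif}
Each $\CB(b)$ is inductively free.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. By Theorem \ref{thm:main}, it suffices to realize $\CB(b)$ by a marked ideal in some root system.

After changing signs of coordinates, we have $b_i>b_{-i}$ for $i\ge1$. By \eqref{eq:system}, $b_i>|b_{-i}|$, and also $b_i>|b_0|$ if $b_0<0$. Only the signs of the $b_u$ and the order of their absolute values matter. So we may choose new values one at a time, in order of increasing absolute value, such that:
\begin{itemize}
\item $b_0=-\frac12$ if $b_0$ is negative, and $b_0\in\frac12+\BBZ_{\ge0}$ otherwise;
\item each $J_i$ has integral length;
\item $1,a_1,\dots,a_m$ are linearly independent over $\BBQ$.
\end{itemize}
Let $p\in\BBR^M$ be the point whose coordinates come in the following blocks. For $i\ge1$, block $i$ lists the midpoints of the unit intervals that tile $J_i$. Block $0$ lists the integers from $1$ to $b_0-\frac12$, and is empty if $b_0=\pm\frac12$. Consider the root system of type $B_M$ if $b_0>0$, and of type $D_M$ if $b_0<0$.

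A root takes an integral value at $p$ only if it is a difference $\varepsilon_\mu-\varepsilon_{\mu'}$ within one block or is supported on block $0$. Hence $p$ is regular. The subspace $X:=X_{\Gamma(p)}$ consists of the vectors that are constant on each block and zero on block $0$. We identify $X$ with $\BBR^m$ and check that $\CA[p]^X=\CB(b)$.

For distinct $i,j\ge1$, the hyperplane $x_i=\pm x_j$ lies in $\CA[p]^X$ if and only if a tile of $J_i$ meets a tile of $\pm J_j$, that is, $J_i$ meets $J_{\pm j}$. It remains to see that $x_i=0$ lies in $\CA[p]^X$ if and only if $a_i<b_0$. Let $\mu\ne\mu'$ run through block $i$ and let $\sigma$ run through block $0$.

In type $B_M$, one of the roots $\varepsilon_\mu$, $\varepsilon_\mu\pm\varepsilon_\sigma$ has its value at $p$ in $[-1,1]$ if and only if $J_i$ meets $[-b_0,b_0]$, that is, $a_i<b_0$. A root $\varepsilon_\mu+\varepsilon_{\mu'}$ can do so only if $0\in J_i$, and then $a_i<b_0$ anyway. In type $D_M$ only the roots $\varepsilon_\mu+\varepsilon_{\mu'}$ are relevant. Their values are $2a_i+2,\,2a_i+3,\dots,2b_i-2$, an empty list if $J_i$ has length one. As $b_i>\frac12$, one of them lies in $[-1,1]$ if and only if $a_i<-\frac12=b_0$.
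\end{proof}

\subsection{Removing the largest exponent}

\begin{proposition}
\label{prop:top}
Let $b$ be an interval system of size $m$ with $\CB(b)$ non-empty, and let $e$ be the largest exponent of $\CB(b)$. Then there are a hyperplane $H\in\CB(b)$ and an interval system $b''$ of size $m-1$ such that $\CB(b)^H\cong\CB(b'')$ and $\exp\CB(b)=\exp\CB(b'')\cup\{e\}$.
\end{proposition}

\begin{proof}
For real $s$ other than the endpoints, define the even function
\[
f_b(s):=|\{w\mid a_w<s\}|-|\{w\mid b_w<s\}|-1 .
\]
We prove the proposition together with the assertion that, for every interval system $b$, all exponents of $\CB(b)$ are at most $\max f_b$. We use induction on $m+|\CB(b)|$ and may assume $m\ge1$.

Changing the sign of the entry of $b$ of least absolute value does not affect the sign of any sum of two distinct entries. Making this entry negative does not increase $f_b$. So we may assume that it is negative. Then the smallest positive endpoint is a left endpoint. The largest endpoint is a right endpoint, by \eqref{eq:system}. Hence $c:=\max f_b$ is attained between two consecutive endpoints
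\[
0<a_v<b_u .
\]
Choose this pair as close to $0$ as possible, and fix $s$ with $a_v<s<b_u$.

Suppose that $v=0$ and that $a_0$ is not the smallest positive endpoint. The endpoint preceding $a_0$ cannot be a right endpoint, since $f_b$ would take the value $c$ just before it. So it is some $a_w$. Interchanging the values $b_0$ and $b_{-w}$ changes neither $f_b$ nor the sign of any sum, and it replaces $v$ by $w\ne0$. We may therefore assume:
\begin{equation}
\label{eq:vzero}
\text{if $v=0$, then $b_0<a_0<b_u$ are consecutive endpoints.}
\end{equation}
Note that $v\ne-u$, because $a_{-u}=-b_u<0$.

\medskip
\emph{Case 1: $u=v$.} Then $u\ne0$, and $J_u$ contains no further endpoint. By \eqref{eq:system} we have $a_0<b_u$, so $a_0<s$. Thus $b_w<s$ implies $a_w<s$ for every $w$, and the set
\[
N:=\{w\ne u\mid a_w<s<b_w\}
\]
has $f_b(s)=c$ elements. The hyperplanes of $\CB(b)$ that involve $x_u$ are the $H_{uw}$ with $w\in N$. The others form $\CB(b'')\times\varnothing_1$, where $b''$ is obtained by omitting $b_u$ and $b_{-u}$.

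For distinct $w,w'\in N$, the hyperplane $x_w=x_{w'}$ belongs to $\CB(b'')$. This is clear if $w'\ne-w$. If $w'=-w$, it holds because $a_0<s<b_w$ and $a_w<-s<b_0$. So when we add the $H_{uw}$ one at a time, the restriction at each step is isomorphic to $\CB(b'')$. Theorem \ref{thm:terao} gives $\exp\CB(b)=\exp\CB(b'')\cup\{c\}$. Since $f_{b''}\le f_b$, the inductive hypothesis shows that $c$ is the largest exponent. If $\CB(b)$ is non-empty, then $c\ge1$, and we take $H=H_{uw}$ for any $w\in N$.

\medskip
\emph{Case 2: $u\ne\pm v$.} We have $a_u<b_u$, also when $u=0$, because $b_u>0$. So $a_u<a_v$. It follows that $a_u<b_v$, where we use \eqref{eq:vzero} if $v=0$. Hence $H:=H_{uv}$ belongs to $\CB(b)$.

Define $b'$ by $b'_u:=a_v$ and $b'_{-v}:=-b_u$, leaving the other entries unchanged. The only sum that changes sign is $b_u+b_{-v}$. Since $u\ne v$ and $b_{-u}+b_v>0$, the conditions \eqref{eq:system} still hold. So $b'$ is an interval system with
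\[
\CB(b')=\CB(b)\setminus\{H\}\quad\text{and}\quad f_{b'}\le f_b .
\]

Define $b''$ by discarding the entries $b_u$ and $b_{-v}$, and identifying the index $u$ with $v$ and the index $-u$ with $-v$. We claim that $b''$ is an interval system of size $m-1$ with $\CB(b)^H=\CB(b'')$.

Suppose first that $\{u,v\}=\{0,w\}$. If $u=0$, then $b''_0=b_w$ and
\[
[-b''_0,b''_0]=J_{-w}\cup[-b_0,b_0]\cup J_w .
\]
If $v=0$, then $b''_0=b_{-w}$. Here $a_w<b_0$ gives $b_{-w}>a_0$, hence $b_{-w}>b_w$, and so $[-b''_0,b''_0]=J_{-w}\cup J_w$. Moreover, $H_{j0}\in\CB(b)$ then forces $0\in J_j$. In both cases $b''_0>|b_0|$, so \eqref{eq:system} holds. For $j\ne0,\pm w$, the hyperplane $x_j=0$ lies in $\CB(b)^H$ if and only if $J_j$ meets $[-b''_0,b''_0]$. No other hyperplanes are affected, and the claim follows.

Now suppose that $u,v\ne0$. The merged index carries the interval $[a_u,b_v]=J_u\cup J_v$. As $a_v>0$, condition \eqref{eq:system} gives $a_0<b_v$. So $b''$ is an interval system. The only hyperplane for which the claim is not immediate is $x_u=0$. It lies in $\CB(b'')$ if and only if $a_u<b_0$. It lies in $\CB(b)^H$ if and only if one of $H_{u0}$, $H_{v0}$, $H_{u,-v}$ lies in $\CB(b)$, that is,
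\[
(a_u<b_0\text{ and }a_0<b_u)\quad\text{or}\quad a_v<b_0\quad\text{or}\quad a_u<-a_v .
\]
If $a_0<a_v$, then each of the three alternatives implies $a_u<b_0$, and the first is equivalent to it. Otherwise $a_0>b_u$. Then \eqref{eq:system} gives $b_{-u}>a_0$, so $a_u<b_0<-a_v$, and the hyperplane lies in both arrangements. This proves the claim.

Finally, we count the negative sums lost in passing from $b$ to $b''$. The sum $b_u+b_{-v}$ is positive. A sum $b_u+b_w$ is negative if and only if $a_{-w}>s$, which happens for $2m+1-|\{w\mid a_w<s\}|$ indices $w$. A sum $b_{-v}+b_w$ with $w\ne-v$ is negative if and only if $b_w<s$, which happens for $|\{w\mid b_w<s\}|-1$ indices. So $\nu(b)-\nu(b'')=2m-1-c$, and \eqref{eq:count} gives
\[
|\CB(b)|-|\CB(b'')|=c .
\]
By Lemma \ref{lem:intervalif} and Theorem \ref{thm:terao}(i), we have $\exp\CB(b)=\exp\CB(b'')\cup\{c\}$ and $\exp\CB(b'')\subseteq\exp\CB(b')$. The exponents of $\CB(b')$ are at most $c$ by induction. So $c$ is the largest exponent of $\CB(b)$.
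\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
An empty factor is irrelevant to the assertion. So by Lemma \ref{lem:idealinterval} it suffices to treat $\CB(b)$. Apply Proposition \ref{prop:top} repeatedly until the restriction is empty. This produces a maximal chain of initial flats, and the corresponding restrictions are inductively free by Lemma \ref{lem:intervalif}.
\end{proof}

The next example shows that Corollary \ref{cor:flag} does not extend to MAT-free arrangements.

\begin{example}
\label{ex:mat}
Start with the complete graph on $\{1,\dots,60\}$. For each set $S$ of $3$, $4$, $5$ or $6$ consecutive integers in this range, add a vertex $v_S$ adjacent exactly to the elements of $S$. Call the resulting chordal graph $G$. We claim that its graphic arrangement is MAT-free but not flag-accurate.

By Tran and Tsujie \cite{TT23}, a graphic arrangement is MAT-free if and only if the graph is strongly chordal. By Farber \cite{Far83}, a chordal graph is strongly chordal if and only if it has no induced \emph{sun}. A sun consists of a clique $p_1,\dots,p_r$ with $r\ge3$ and pairwise non-adjacent vertices $q_1,\dots,q_r$, where $q_i$ is adjacent just to $p_i$ and $p_{i+1}$, with indices modulo $r$. In an induced sun of $G$, each $p_i$ would lie in $\{1,\dots,60\}$, as it has two non-adjacent neighbours. Each $q_i$ would then be some $v_S$. So each of the $r$ pairs $\{p_i,p_{i+1}\}$ would be consecutive in the linear order on $\{p_1,\dots,p_r\}$. There are only $r-1$ such pairs, so $G$ is strongly chordal.

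Restricting to a hyperplane amounts to contracting an edge, and contracting an edge at $v_S$ just deletes $v_S$. So any restriction is described by a partition of $\{1,\dots,60\}$, with $c$ blocks say, and a set of surviving vertices $v_S$. Its exponents are $0,1,\dots,c-1$ together with, for each surviving $v_S$, the number $d_S$ of blocks meeting $S$.

Suppose there is a maximal chain of initial flats. A step along it that starts with $c$ blocks removes one exponent $\ge c-1$ and preserves the multiplicities of all smaller exponents. So it can delete $v_S$ only if $d_S\ge c-1$, and it can lower $d_S$ only if $d_S=c$. Let $\pi_c$ be the partition with $c$ blocks occurring in the chain. For $4\le c\le7$, it follows that any $c-1$ consecutive integers lie in different blocks of $\pi_c$. So these blocks have at most $60/(c-1)$ elements. Since $\pi_4$ arises from $\pi_c$ by $c-4$ mergers, at least $8-c$ of its blocks are blocks of $\pi_c$. Hence the four blocks of $\pi_4$ have at most $10+12+15+20=57$ elements in total, a contradiction.
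\end{example}

\section{Extended Catalan arrangements}
\label{sec:catalan}

Let $\Phi$ be irreducible and let $k\ge1$. For an ideal $\CJ$ in any positive system, put
\[
\CS_\CJ:=\Cat^k\setminus\{H_\alpha^{-k}\mid\alpha\in\CJ\}.
\]
These are among the ideal-Shi arrangements of Abe and Terao.

\begin{theorem}[{\cite[Thms.\ 1.2, 1.3]{AT16}}]
\label{thm:idealshi}
The arrangement $\CS_\CJ$ is free. Its exponents are $1$ and the numbers $kh+e$ for $e\in\exp\CJ$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:catalan}]
Choose $x$ as in \eqref{eq:central}, use the positive system $\Phi^+(x)$, and put $\CI:=\CI(x)$. By the proof of Corollary \ref{cor:hered}, $(\CI,\Gamma)$ is a marked ideal with $\CA_\CI^\Gamma=\CA(\Phi)^{X_\Gamma}$. We have
\[
Y:=Y_\Gamma=\{(v-kz\rho_\Gamma,\,z)\mid v\in X_\Gamma,\ z\in\BBR\}.
\]
So $H_\alpha^j$ contains $Y$ if and only if $\alpha\in\Phi_\Gamma$ and $j=-k\alpha(\rho_\Gamma)$. For $|j|\le k$ this forces $\pm\alpha\in\Gamma$. Hence the localization of $\CS_\CI$ at $Y$ consists of the linearly independent hyperplanes $H_\gamma^{-k}$ with $\gamma\in\Gamma$.

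Deleting some of them from $\CS_\CI$ gives $\CS_{\CI\cup\Delta}$ for a subset $\Delta\subseteq\Gamma$. By Theorem \ref{thm:idealshi}, Lemma \ref{lem:cube} applies with the integers $kh+\hgt(\gamma)$. Comparing with Proposition \ref{prop:free}(ii), we find that $(\CS_\CI)^Y$ is free with exponents $1$ and $kh+e$ for $e\in\exp\CA_\CI^\Gamma$.

Let $\alpha\in\CI$. Then $\alpha\notin\Gamma$ and $\alpha(\rho_\Gamma)>0$, so $\alpha-\gamma$ is a root for some $\gamma\in\Gamma$, by Lemma \ref{lem:descent}. The linear forms $\alpha+kz$ and $\alpha-\gamma$ agree on $Y$, and $H^0_{\alpha-\gamma}$ belongs to $\CS_\CI$. Therefore $(\Cat^k)^Y=(\CS_\CI)^Y$, which proves freeness and the formula for the exponents.

Let $e_1\le\dots\le e_n$ be the exponents of $\CA(\Phi)$. Coxeter arrangements are flag-accurate \cite[Cor.\ 1.7]{MRT24}, so $\CA(\Phi)$ has a chain of initial flats $V=X_n\supset\dots\supset X_0=\{0\}$. Extending bases successively, we find bases $\Gamma_d$ of $\Phi\cap X_d^\perp$ with $\Gamma_n\subset\dots\subset\Gamma_0$. The flats $Y_{\Gamma_d}$ are nested, and the restriction of $\Cat^k$ to $Y_{\Gamma_d}$ is free with exponents $1,kh+e_1,\dots,kh+e_d$. Together with $\{0\}$, they form a maximal chain of initial flats of $\Cat^k$.
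\end{proof}

\end{document}
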